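\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact Maximin Share Guarantees for Any Number of Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For $n$ agents with additive valuations, a maximin share (MMS) allocation is
guaranteed only up to $n+\Theta(\log n)$ items. We show that this limit
disappears when the values that an agent uses can be listed in few bits. There
is a constant $C$ such that an MMS allocation exists whenever each agent uses at
most $q$ distinct integer values from $[-c,c]$ and $n\ge c^{Cq}$. The number of
items is unrestricted, different agents may use different values, and goods and
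chores may be mixed. We give counterexamples with $(c/q)^{\Omega(q)}$ agents, so
the exponent is optimal up to a constant factor when $c\ge q^{1+\varepsilon}$.
In particular, the longest integer scale that guarantees an MMS allocation has
length between $\Omega(\log n/\log\log n)$ and $O(\log n)$. For unrestricted
real values, we show that no number of agents prevents a loss of a constant
fraction of an item.
\end{abstract}

\section{Introduction}

The \emph{maximin share} (MMS) of an agent is the value she can secure by
splitting a set of indivisible items into $n$ bundles and taking the worst one
\cite{Budish}. It is not always possible to give all $n$ agents this much
\cite{KPW}, which raises the question of which instances have an MMS allocation.

For additive valuations, there are two main kinds of sufficient condition. The
first limits the number of items. Hummel \cite{Hummel} showed that the number of
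items allowed beyond one per agent grows with $n$, and the limit has since been
placed at $n+\Theta(\log n)$ \cite{FewItems,EGimp}. No condition on the number
of items alone can therefore cover even two items per agent. The second kind
limits the values, for example to $\{0,1,2\}$ \cite{AMNS}. Such conditions allow
any number of items, but the known ones are narrow.

Our aim is to find out how far conditions of the second kind extend as $n$
grows. Preferences are usually reported as ratings or points, so it is natural
to ask how fine a scale can be before exact MMS allocations cease to exist.

\subsection{Contributions}

Our main result gives an exact guarantee for any number of goods and chores.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all integers $c\ge2$,
$q\ge1$ and $n\ge c^{Cq}$. If all item values are integers in $[-c,c]$, and at
least $n^{0.95}$ of the $n$ agents use at most $q$ distinct values each, then an
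MMS allocation exists.
\end{theorem}

Thus, every fixed rating scale guarantees an MMS allocation once there are
enough agents. More generally, each agent may choose her own $q$ values of $b$
bits each, provided that $qb$ is at most a small constant times $\log n$. The
next result shows that this is essentially the limit, across the range of $q$.

\begin{theorem}\label{thm:lower}
There is a constant $C'$ such that the following holds for all integers $R\ge2$,
$L\ge1$ and $10R^L\le n<20R^L$. There is an instance with $n$ agents and no MMS
allocation in which each agent uses at most $C'L$ distinct values, all positive
integers of size at most $LR^{C'}$. The same holds for negative integers.
\end{theorem}

Let $n_{q,c}$ be the least number of agents from which on $q$ integer values per
agent in $[-c,c]$ guarantee an MMS allocation. Taking $L=\lfloor q/C'\rfloor$
and $R=\lfloor(c/q)^{1/C'}\rfloor$, we get
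\[
 (c/q)^{\Omega(q)}\le n_{q,c}\le c^{O(q)}
\]
once $q$ and $c/q$ exceed a constant. In this range, $n_{q,c}=c^{\Theta(q)}$
whenever $c\ge q^{1+\varepsilon}$ for a fixed $\varepsilon>0$. Taking $q=2c+1$
in Theorem~\ref{thm:main} and $R=2$ in Theorem~\ref{thm:lower} gives the
following.

\begin{corollary}\label{cor:scale}
The largest $c$ such that all instances with $n$ agents and integer values in
$[-c,c]$ have an MMS allocation is $\Omega(\log n/\log\log n)$ and $O(\log n)$.
\end{corollary}

Theorem~\ref{thm:main} also has a consequence for real values.

\begin{corollary}\label{cor:real}
Let $q,s\ge2$ be integers and $n\ge(qs)^{Cq^2}$. An instance of goods has an MMS
allocation if each agent uses at most $q$ distinct real values, and each of her
positive values is at least a $1/s$ fraction of her MMS.
\end{corollary}

For a fixed number of values with bounded ratios, this allows
$n^{1+\Omega(1)}$ goods. One might hope to round arbitrary values to a finite
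scale, and so reach the MMS up to a vanishing fraction of one item. This is
impossible.

\begin{theorem}\label{thm:real}
There is a $\delta>0$ such that for every $n\ge25$ there is an instance with $n$
agents and $O(n^2)$ goods, with values in $[0,1]$, in which every allocation
leaves some agent at least $\delta$ below her MMS.
\end{theorem}

The proof of Theorem~\ref{thm:main} combines two partitions of the items. The
first is obtained by sampling and satisfies almost all agents. In the second,
every bundle is acceptable to many agents, and this depends only on how many
items it has in each of $2q$ intervals. By the Steinitz lemma, a small part of
the first partition, which includes all unsatisfied agents, can be repacked into
bundles of the second kind. The agents who lose their bundles then trade places
with agents who accept the new ones.

\subsection{Related Work}

Feige, Sapir and Tauber \cite{FST} proved existence for $n+5$ goods. Hummel
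\cite{Hummel} reached $n+\Omega(\log n/\log\log n)$ goods or chores by finding
agents with similar MMS partitions, an idea that we also use. Feige
\cite{FewItems} improved this to $n+\Omega(\log n)$, and Ezra and Garbuz
\cite{EGimp} gave counterexamples with $n+O(\log n)$ items. For any number of
items, existence is known, for example, for values in $\{0,1,2\}$ \cite{AMNS},
for two item values \cite{TwoValues}, and for two types of chores \cite{CWZ}.

Ezra and Garbuz \cite{EGalmost} showed that all but $O(\sqrt{n\log n})$ agents
can receive their MMS, and Feige and Grinberg \cite{FGred} reduced this number
to $O(\log^2n)$. Our plan of first serving almost all agents, and then replacing
a few bundles with those of one representative agent, comes from \cite{FGred}.
There it gives approximate shares when a fraction of the agents may be left out.
Approximations that tend to $1$ for large $n$ are the subject of
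\cite{FGlarge,LLTWZ}. For integer values, however, a $(1-\varepsilon)$-MMS
allocation is automatically exact only if the shares are below $1/\varepsilon$,
and $\varepsilon=\Omega(1/\log n)$ is necessary \cite{FGinapprox}. The shares in
Theorem~\ref{thm:main} are unbounded.

Our counterexamples use the conflict between row agents and column agents from
\cite{KPW,FST}. The examples in \cite{FST} already have a constant number of
values of size polynomial in $n$, which corresponds to constant $L$ in
Theorem~\ref{thm:lower}. At the other end, $R=2$ yields a relative gap of
$\Omega(1/\log n)$, a bound due to Feige and Grinberg \cite{FGinapprox}.
Theorem~\ref{thm:lower} supplies the trade-off between these two ends. Our use
of the Steinitz lemma follows its use in integer programming \cite{EW}.

\section{Preliminaries}

An instance has agents $N=\{1,\dots,n\}$, items $M=\{1,\dots,m\}$ and values
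$v_{ij}\in\mathbb R$, with $v_i(S)=\sum_{j\in S}v_{ij}$. An \emph{allocation} is
a partition $\langle A_1,\dots,A_n\rangle$ of all of $M$ into possibly empty
bundles. The MMS of agent $i$ is
\[
 \mu_i=\max_{\langle P_1,\dots,P_n\rangle}\min_h v_i(P_h)\le v_i(M)/n,
\]
and a maximizer is an \emph{MMS partition} of $i$. She \emph{accepts} $S$ if
$v_i(S)\ge\mu_i$, and is \emph{satisfied} if she accepts her own bundle. An
\emph{MMS allocation} satisfies all agents.

An instance is \emph{ordered} if $v_{i1}\ge\dots\ge v_{im}$ for all $i$. It
suffices to prove existence after sorting each agent's values \cite{BL}. Indeed,
given an allocation of the sorted instance, let the owners of $1,\dots,m$ in
turn pick their best remaining original item. The $j$th pick is worth at least
the picker's $j$th largest value, whatever the signs of the values.

We write $(a,b]$ for the items $a+1,\dots,b$, and $S(\ell)=|S\cap(0,\ell]|$.

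\begin{definition}
A bundle $S$ is \emph{$\beta$-balanced} if $|S(\ell)-\ell/n|\le\beta$ for
$0\le\ell\le m$. A partition is $\beta$-balanced if all its bundles are.
\end{definition}

In an interval of $h$ items, a $\beta$-balanced bundle has between $h/n-2\beta$
and $h/n+2\beta$ items. Summation by parts gives
$v_i(S)=v_{im}S(m)+\sum_{\ell<m}(v_{i\ell}-v_{i,\ell+1})S(\ell)$. Hence, in an
ordered instance with values in $[-c,c]$,
\begin{equation}\label{eq:abel}
 |S(\ell)-x\ell|\le\beta\text{ for all }\ell
 \quad\Longrightarrow\quad |v_i(S)-x\,v_i(M)|\le3c\beta .
\end{equation}

\begin{lemma}\label{lem:steinitz}
A finite family of vectors in $\{-\beta,\dots,\beta\}^d$ with sum zero can be
split into subfamilies with sum zero, each of size at most $(2d\beta+1)^d$.
\end{lemma}

\begin{proof}
The Steinitz lemma \cite{GS} states that, for any norm on $\mathbb R^d$, vectors
of norm at most $\beta$ with sum zero can be ordered so that all partial sums
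have norm at most $d\beta$. Use the maximum norm. If the family is larger than
$(2d\beta+1)^d$, two of the partial sums before the last one coincide, counting
the empty sum. Split off the vectors between them and repeat on both parts.
\end{proof}

\section{Existence for Any Number of Items}

Throughout this section, the instance is ordered and satisfies the assumptions
of Theorem~\ref{thm:main}. We may assume $q\le2c+1$. Let $B=6c^2$, and let $F$
be the set of agents who use at most $q$ values.

We choose $C$ so that each quantity of the form $(c\log n)^{O(q)}$ below is at
most $n^{0.01}$. This is possible because, for $x=n^{1/q}\ge c^C$, we have
$c\log n\le3x^{2/C}\log x$, which is below any given positive power of $x$ when
$C$ is large. In particular, $n$ exceeds any given constant.

We start by showing that MMS partitions can be spread evenly over the items.

\begin{lemma}\label{lem:balanced}
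Every agent has a $B$-balanced MMS partition.
\end{lemma}

\begin{proof}
Let $v$ be her valuation, and group the items into classes by their distinct
values $w_k$. Choose an MMS partition that minimizes the sum of the squared
bundle values. Subject to this, minimize the sum, over bundles and classes, of
the squared number of items that the bundle has in the class.

Any two bundles $S,T$ have $v(S)-v(T)\le c$. Otherwise, we could move a positive
item from $S$ to $T$ or a negative item from $T$ to $S$. This lowers the first
sum and does not lower the minimum value.

Let $d_k$ be the number of items of class $k$ in $S$ minus the number in $T$,
and let $e_k$ be $d_k/2$ rounded toward zero. Then $\sigma=\sum_ke_kw_k$
satisfies $2|\sigma|\le c+\sum_k|w_k|\le2c^2$. Form a sequence with $|e_k|$
copies of $\sgn(e_k)w_k$ for each $k$. Order it by taking a nonnegative term
when the current sum is at most $\sigma$, and a negative term otherwise. All
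partial sums then lie between $\min(0,\sigma)-c$ and $\max(0,\sigma)+c$.

If $\sum_k|e_k|>c^2+2c$, two partial sums coincide. This gives an integer vector
$g\ne0$, with each $g_k$ between $0$ and $e_k$, such that $\sum_kg_kw_k=0$. Move
$g_k$ items of class $k$ from $S$ to $T$, reversing the direction if $g_k<0$.
The values are unchanged, and the second sum drops by $2\sum_kg_k(d_k-g_k)>0$, a
contradiction. Hence $\sum_k|d_k|\le2(c^2+2c)+2c+1\le B-1$.

Keeping these counts, deal out each class in order and in rounds, each round
giving one item to every bundle that still needs one. Then
$|S(\ell)-T(\ell)|\le1+\sum_k|d_k|\le B$ for all $S$, $T$ and $\ell$. The
average of $T(\ell)$ over the bundles is $\ell/n$.
\end{proof}

Lemma~\ref{lem:balanced} lets us assume that $m\le n^3$. The items split into at
most $(2c+1)n$ intervals on which every valuation is constant. If one of them
has at least $(2B+1)n$ items, it meets every $B$-balanced bundle. Giving one of
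its items to each agent then lowers no agent's MMS by more than her value for
that item, so it suffices to solve the remaining instance. Repeating this leaves
at most $(2c+1)(2B+1)n^2\le n^3$ items.

Next, we satisfy almost all agents, in such a way that everyone has many
acceptable bundles to move to.

\begin{lemma}\label{lem:almost}
Let at most $q$ sets of agents be given, each of size at least $n^{0.9}$. There
is a $3B$-balanced allocation that satisfies all but at most $4n^{0.6}$ agents,
and in which every agent accepts the bundles of at least $n^{0.8}$ members of
each given set.
\end{lemma}

\begin{proof}
Let $t=\lceil n^{0.6}\rceil$. Each agent $i$ independently draws a uniformly
random bundle $S_i$ from her $B$-balanced MMS partition. The variables
$S_i(\ell)-\ell/n$ have mean zero and lie in $[-B,B]$. By Hoeffding's
inequality, the bound
\begin{equation}\label{eq:sample}
 \Bigl|\sum_{i\in G}S_i(\ell)-|G|\ell/n\Bigr|\le t
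\end{equation}
fails for a fixed $G$ and $\ell$ with probability at most $2e^{-t^2/(2nB^2)}$.
Since $m\le n^3$, we can fix a draw in which it holds for all $\ell$, both for
$G=N$ and for each given set.

Call $(i,j)$ with $j\in S_i$ a \emph{request}, and sort the requests by their
items, $j_1\le j_2\le\cdots$. By \eqref{eq:sample} for $G=N$, there are between
$m-t$ and $m+t$ requests, and $|j_h-h|\le t$. Reject the first $t$ requests. For
$h>t$, serve request $h$ with item $h-t$, which lies between $j_h-2t$ and $j_h$.
At most $2t$ items remain, and we give them to distinct agents. Call the
resulting allocation $A$.

An agent with no rejected request and no remaining item has had each item of
$S_i$ replaced by one that is at least as good. Thus, at most $3t$ agents are
unsatisfied. Rejected requests concern items in $(0,2t]$, and $2t\le n$, so each
agent has at most $B+1$ of them. Consequently,
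\[
 S_i(\ell)-B-1\le A_i(\ell)\le S_i(\min(\ell+2t,m))+1,
\]
and $A$ is $3B$-balanced.

Let $G$ be a given set and $U=\bigcup_{i\in G}A_i$. At most $2t$ requests are
moved across any position $\ell$. Adding the rejected requests and the remaining
items, \eqref{eq:sample} gives $|U(\ell)-|G|\ell/n|\le6t$. Fix an agent $a$, and
put $p=v_a(M)/n$. By \eqref{eq:abel}, $v_a(U)\ge|G|p-18ct$, and every bundle is
worth at most $p+9cB$ to her. As values are integers, a bundle that she does not
accept is worth at most $\mu_a-1\le p-1$. If she accepts $z$ of the bundles in
$G$, then $9cBz-(|G|-z)\ge-18ct$. This implies $z\ge n^{0.8}$.
\end{proof}

How we serve the remaining agents depends on where the valuations in $F$ drop.
Describe each $i\in F$ by a \emph{value list} $w_{i1}>\dots>w_{iq}$ of integers
in $[-c,c]$ and \emph{cut points} $0=b_{i0}\le b_{i1}\le\dots\le b_{iq}=m$, such
that $v_{ij}=w_{ik}$ for $j\in(b_{i,k-1},b_{ik}]$. Unused values get empty
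intervals.

\begin{definition}
Let $\Lambda=15cB$. A position $b$ with $\Lambda n\le b\le m-\Lambda n$ is
\emph{quiet} if at least half of the agents in $F$ value all items in
$(b-\Lambda n,b+\Lambda n]$ equally. An agent in $F$ is \emph{free} if one of
her cut points is quiet.
\end{definition}

\begin{lemma}\label{lem:free}
If at least half of the agents in $F$ are free, an MMS allocation exists.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:almost} to the set of free agents to get $A$. For each
unsatisfied agent $a$, choose a free agent $f$ whose bundle $a$ accepts, a quiet
cut point $b$ of $f$, and an agent $p$ who values all items in
$(b-\Lambda n,b+\Lambda n]$ equally. There are at least $n^{0.8}$ candidates for
each $f$ and $p$, so all the agents $a,f,p$ in all these triples can be taken
distinct.

Let $a$ and $f$ trade bundles. By \eqref{eq:abel}, $f$ is now at most $9cB$
below her MMS. Her bundle has at least $\Lambda-6B=9cB$ items in
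$(b,b+\Lambda n]$, and $A_p$ has at least as many in $(b-\Lambda n,b]$. Exchange
$9cB$ such pairs of items. Each exchange gains $f$ at least $1$ and makes no
difference to $p$.
\end{proof}

In the other case, many agents have cut points near each other. They need not
have the same cut points, and an agent whose value drops slightly too early may
reject another agent's bundles. The next lemma finds a representative $r$ for
whom the items in dispute are few, and are valued highly by many agents.

\begin{lemma}\label{lem:similar}
Suppose that fewer than half of the agents in $F$ are free. Then there are a set
$G\subseteq F$ of agents with the same value list and the same MMS, an agent
$r\in G$, and a division of $1,\dots,q$ into \emph{runs} of consecutive indices,
with the following properties. For each run $\{k,\dots,k'\}$, with
$\alpha=\min_{i\in G}b_{ik}$,
\begin{enumerate}
\item[(i)] $\min(\alpha-b_{r,k-1},\,n)\ge3qB\,(b_{rk'}-\alpha)\ge0$, and
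\item[(ii)] at least $n^{0.9}$ agents $i\in G$ have $b_{ik}\ge b_{rk'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=12qB$. If $b\in[\Lambda n,m-\Lambda n]$ is not quiet, more than half of
$F$ have a positive cut point at distance less than $\Lambda n$ from $b$. At
most $2q$ such positions can be pairwise at least $2\Lambda n$ apart. Hence, all
positions that are not quiet lie within $2\Lambda n$ of one of $2q+2$ points,
and are covered by $c^{O(1)}$ intervals of length $n/K$.

Classify the agents in $F$ who are not free by the following data: the value
list, the covering interval that contains each cut point, and numbers
$g_k\in\{0,1,2,4,8,\dots\}$ with
\[
 g_k\le b_{ik}-b_{i,k-1}\le2g_k\qquad(1\le k\le q).
\]
As $m\le n^3$, there are $(c\log n)^{O(q)}$ classes. Within a class, $v_i(M)$
varies by at most $2cn$. By Lemma~\ref{lem:balanced} and \eqref{eq:abel}, the
integer $\mu_i$ is within $3cB$ of $v_i(M)/n$, so it takes $c^{O(1)}$ values in
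the class. We thus find a set $G$ of at least $|F|/(c\log n)^{O(q)}$ agents with
the same data and the same MMS.

Let $\spr_k=\max_{i\in G}b_{ik}-\min_{i\in G}b_{ik}$, so that $\spr_k\le n/K$.
Call $k$ \emph{pinned} if $\spr_k\le g_k/K$. An index stays pinned when $G$
shrinks. We shrink $G$ by two rules.

\emph{Rule 1.} If an unpinned $k$ has $\spr_k\le4qg_k$, cut the range of the
$b_{ik}$ into $4qK$ equal parts and keep the agents in the most popular part.
This pins $k$.

Suppose that Rule 1 does not apply. Then index $1$ is pinned, since
$\spr_1\le g_1$. Let a run $\{k,\dots,k'\}$ consist of a pinned index $k$ and
all the unpinned indices that directly follow it. Let $w$ be the largest
$\spr_h$ in the run. Each unpinned $h$ in the run has $g_h\le w/(4q)$, so
$b_{ik'}-b_{ik}\le w/2$ for all $i\in G$. All cut points of the run thus lie in
$[\alpha,\alpha+\spr_k+w/2]$. This gives $w\le2\spr_k$, and therefore
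\begin{equation}\label{eq:narrow}
 b_{ik'}-\alpha\le2\spr_k\le2\min(g_k,n)/K\qquad(i\in G).
\end{equation}
For each run $\rho=\{k,\dots,k'\}$, let $\ell_\rho$ be the
$\lceil|G|/(2q)\rceil$th largest of the numbers $b_{ik}$, $i\in G$.

\emph{Rule 2.} If Rule 1 does not apply, and for some run at least $|G|/(2q)$
agents have $b_{ik}\le\ell_\rho<b_{ik'}$, keep only these agents. Here $k'>k$.
Let $h$ maximize $g_h$ over $k<h\le k'$. The agents we keep have
$|b_{ih}-\ell_\rho|\le2qg_h$, so now $\spr_h\le4qg_h$. If $h$ has not already
become pinned, pin it by Rule 1.

Each use of a rule pins a new index and keeps at least a $1/(8q^2K)$ fraction of
$G$. After at most $q$ uses, neither rule applies, and $|G|\ge n^{0.94}$.

For each run, fewer than $|G|/(2q)$ agents have $b_{ik}>\ell_\rho$, and fewer
than $|G|/(2q)$ have $b_{ik}\le\ell_\rho<b_{ik'}$. As there are at most $q$
runs, some $r\in G$ has $b_{rk'}\le\ell_\rho$ for every run. At least $|G|/(2q)$
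agents have $b_{ik}\ge\ell_\rho$, which proves (ii). Finally,
$\alpha-b_{r,k-1}\ge g_k-\spr_k\ge g_k/2$, which with \eqref{eq:narrow} proves
(i).
\end{proof}

We now adjust the representative's partition so that no bundle has more than one
item in dispute.

\begin{lemma}\label{lem:popular}
Suppose that fewer than half of the agents in $F$ are free. Then there are a
division of $M$ into at most $2q$ intervals, called \emph{cells}, at most $q$
sets $G_\rho$ of at least $n^{0.9}$ agents each, and a partition
$\langle P_1,\dots,P_n\rangle$ of $M$, such that for each $h$,
\begin{enumerate}
\item[(i)] $|P_h\cap Z|$ is within $3B$ of $|Z|/n$ for each cell $Z$, and
\item[(ii)] for some $\rho(h)$, all agents in $G_{\rho(h)}$ accept every bundle
that has the same number of items as $P_h$ in each cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G$, $r$ and the runs from Lemma~\ref{lem:similar}, with common value list
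$w_1>\dots>w_q$ and common MMS $\mu$. For a run $\rho=\{k,\dots,k'\}$, let
\[
 Y_\rho=(b_{r,k-1},\alpha],\qquad X_\rho=(\alpha,b_{rk'}],\qquad
 G_\rho=\{i\in G:b_{ik}\ge b_{rk'}\}.
\]
The sets $Y_\rho$ and $X_\rho$ are the cells. Let $u$ be the valuation that
equals $w_k$ on $Y_\rho\cup X_\rho$, so that $u\ge v_r$. Every agent in $G$
values the items in $Y_\rho$ at $w_k$ or more. Every agent in $G_\rho$ also does
so for the items in $X_\rho$.

Start from a $B$-balanced MMS partition of $r$. An interval of at most $n$ items
has at most $3B$ items in any one bundle. By Lemma~\ref{lem:similar}(i),
$Y_\rho$ therefore meets at least $q|X_\rho|$ bundles. Go through the runs in
increasing order of $|X_\rho|$, and give each item of $X_\rho$ a partner in
$Y_\rho$, from a bundle that has not yet supplied a partner. This is possible,
since the earlier runs have used at most $(q-1)|X_\rho|$ bundles. Let every such
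item change places with its partner, and call the result $P$.

Each $P_h$ has at most one item in $\bigcup_\rho X_\rho$, and its number of
items in each $Y_\rho\cup X_\rho$ has not changed. Since $|X_\rho|\le n$, this
gives (i). It also gives $u(P_h)\ge\mu$. For (ii), let $\rho(h)$ be the run
whose set $X_\rho$ meets $P_h$, or any run if there is none. A bundle $S$ with
the same cell counts has $v_i(S)\ge u(S)=u(P_h)\ge\mu$ for all
$i\in G_{\rho(h)}$.
\end{proof}

It remains to combine the two partitions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:free}, we may assume that Lemma~\ref{lem:popular} applies. Let
$A$ be the allocation that Lemma~\ref{lem:almost} gives for the sets $G_\rho$.
For each $i\in N$, consider the vector
\[
 \bigl(|A_i\cap Z|-|P_i\cap Z|\bigr)_{Z\text{ a cell}}.
\]
These vectors sum to zero, and their entries are at most $9B$ in absolute value.
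By Lemma~\ref{lem:steinitz}, $N$ splits into blocks with sum zero, each of size
at most $(36qB+1)^{2q}\le n^{0.01}$. Let $D$ be the union of the blocks that
contain an unsatisfied agent. Then $|D|\le4n^{0.61}$.

In each cell, the bundles $A_a$ with $a\in D$ together have exactly as many
items as the bundles $P_a$ with $a\in D$. Their items can thus be repacked into
bundles $Q_a$, $a\in D$, where $Q_a$ has the same cell counts as $P_a$.

For each $a\in D$, choose an agent $f(a)\in G_{\rho(a)}\setminus D$ whose bundle
$a$ accepts. Since $n^{0.8}>2|D|$, these agents can be taken distinct. Give
$A_{f(a)}$ to $a$, and $Q_a$ to $f(a)$, who accepts it by
Lemma~\ref{lem:popular}(ii). All other agents keep their bundles, and they were
already satisfied.
\end{proof}

\section{The Number of Agents Needed}\label{sec:lower}

Our counterexamples use a \emph{grid}, consisting of $H$ copies of an item
$e_{ab}$ for each $1\le a,b\le r$. A \emph{row} consists of one copy of each of
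$e_{a1},\dots,e_{ar}$ for some $a$, and a \emph{column} is defined likewise. Let
$x_{ab}$ be the number of copies of $e_{ab}$ in a bundle, and consider the
equations
\begin{equation}\label{eq:grid}
 x_{ab}-x_{a1}-x_{1b}+x_{11}=0\qquad(2\le a,b\le r).
\end{equation}
They say that $x_{ab}=\alpha_a+\beta_b$ for integers $\alpha_a,\beta_b$.
Normalizing $\min_a\alpha_a=0$ makes all these integers nonnegative. So
\eqref{eq:grid} holds exactly when the grid items of the bundle are a disjoint
union of rows and columns. If it holds for all bundles of a partition, then for
some $y$ each row occurs $y$ times and each column $H-y$ times.

To enforce several equations with one weight, we use the following fact. Let
$f_1,\dots,f_d$ be integer item weights, and let $D\ge2$ be an integer with
$|f_k(S)|<D$ for all $k<d$. Then $\sum_kD^{k-1}f_k(S)=0$ only if every $f_k(S)$
is zero. We call $\sum_kD^{k-1}f_k$ the \emph{base-$D$ encoding} of the
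equations.

For Theorem~\ref{thm:lower}, we add a chain of $L$ levels that forces
$y\in\{0,H\}$. Each level multiplies the number of bundles that must agree by
$R$, at the price of only a constant number of new values.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H=R^L$, $r=\lfloor n/H\rfloor-2$, $s=R+18$ and $T=1+R+\dots+R^{L-1}<H$.
Then $8\le r\le17$. Besides the grid, the items are
\begin{itemize}
\item for each \emph{level} $j\in\{-L,\dots,L\}$, $R^{|j|}$ \emph{tokens} with
label $0$ and $R^{|j|}$ tokens with label $1$;
\item for each level $j\ne0$, $R^{|j|-1}$ copies of a \emph{link} $z_j$;
\item $T$ \emph{switches} with label $0$ and $T$ with label $-(R+1)$;
\item $n-rH-2T$ \emph{idle} items, and enough \emph{blanks} to make $m=sn$.
\end{itemize}
The item $e_{12}$ has label $-1$, and all labels not yet mentioned are $0$. The
\emph{anchors} are the items $e_{aa}$, the links and the idle items, $n$ in
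total. A link $z_j$ demands one switch and $R+1$ tokens whose levels sum to
$(R+1)j-\sgn j$. The items $e_{11}$ and $e_{22}$ demand one token each, of level
$L$ and $-L$, respectively. Other anchors demand nothing.

Call a bundle \emph{regular} if it has $s$ items and exactly one anchor,
satisfies \eqref{eq:grid}, has exactly the tokens and switches that its anchor
demands, and has label sum zero. Every row and column has one diagonal item, so
a regular bundle contains one row or column if its anchor is a grid item, and no
grid items otherwise.

\paragraph{Regular partitions exist for $y=H$ and $y=0$.}
For $y=H$, put the level-$L$ tokens with label $1$ with the copies of row $1$,
and the level-$(-L)$ tokens with label $0$ with the copies of row $2$. Working
inward, give each $z_j$ a set of $R$ remaining tokens of level $j$, one token of
level $j-\sgn j$ with the same label, and the matching switch. The links $z_j$
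and $z_{-j}$ get opposite labels, so all tokens and switches are used exactly.
Fill the bundles with blanks. For $y=0$, use columns $1$ and $2$ and reverse all
token labels. This works because $e_{12}$ lies in row $1$ and in column $2$.

\paragraph{No other $y$ is possible.}
In a regular partition, the bundles of $e_{11}$ use $R^L$ tokens of level $L$. A
link $z_L$ can only reach its level sum with $R$ tokens of level $L$ and one of
level $L-1$. These links use up level $L$ and half of level $L-1$. By downward
induction, each $z_j$ with $j>0$ has $R$ tokens of level $j$ and one of level
$j-1$.

The label sum forces all tokens of a link to have the same label. The single
link $z_1$ thus takes all level-$1$ tokens of one label. The links $z_2$ get the
remaining ones, so they share a label and take all level-$2$ tokens with that
label. Continuing upward, the tokens that lie with $e_{11}$ all have the same
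label. Hence $e_{11}$ always lies with $e_{12}$, or never does, and
$y\in\{0,H\}$.

\paragraph{Weights.}
For a bundle $S$ of size $s$, regularity is a system of $O(1)$ equations
$f_k(S)=0$. For the number of anchors, give anchors weight $s-1$ and other items
weight $-1$. For the number of tokens, give tokens weight $1$ and each anchor
the negative of its demand. Treat switches and levels in the same way, and use
the labels and \eqref{eq:grid} as they are. The level weights are at most $sL$
in absolute value, and all others at most $s$.

Let $x$ be the base-$2s^2$ encoding, with the level equation last, and let
$X=\max_j|x(j)|\le Ls^{O(1)}$. Put $w(j)=(s+2)X+x(j)$ and $W=s(s+2)X$. Since
$(s-1)(s+3)<s(s+2)<(s+1)^2$, a bundle of weight $W$ has exactly $s$ items. Thus
$w(S)=W$ if and only if $S$ is regular, and $w(M)=nW$.

\paragraph{Valuations.}
There are $\lceil n/2\rceil$ \emph{row agents} and $\lfloor n/2\rfloor$
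\emph{column agents}. For a row agent $i$, let $\psi_i(S)$ count the grid items
of $S$ outside column $1$. For a column agent, let it count those outside row
$1$. Set $v_i=rw-\psi_i$ for goods and $v_i=-rw-\psi_i$ for chores. There are
$O(L)$ distinct values, of size at most $LR^{O(1)}$.

The two regular partitions show that $\mu_i\ge rW-(r-1)$ for goods and
$\mu_i\ge-rW-(r-1)$ for chores. An accepted bundle therefore has $w(S)\ge W$ for
goods and $w(S)\le W$ for chores. In either case, all bundles of an MMS
allocation have weight exactly $W$, and $\psi_i(A_i)\le r-1$ for all $i$.

If $y=H$, the $(r-1)H$ bundles containing rows $2,\dots,r$ have $\psi_i=r$ for
column agents, and must go to row agents. But
$(r-1)H>n-4H\ge0.6n>\lceil n/2\rceil$. The case $y=0$ is symmetric.
\end{proof}

\section{Real Values}

If few goods are needed to reach the MMS, real values can be replaced by
integers of moderate size.

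\begin{proof}[Proof of Corollary~\ref{cor:real}]
Fix an agent with valuation $v$ and MMS $\mu$, and let $w$ list her distinct
positive values. For each integer vector $g$ with entries in $[-s,s]$, impose
the constraint $g\cdot y\ge1$ if $g\cdot w>0$, and $g\cdot y=0$ if $g\cdot w=0$.
The resulting polyhedron contains a multiple of $w$ and lies in the positive
orthant, so it has a vertex. By Cramer's rule, a positive multiple of this
vertex has integer entries of size at most $(qs)^q$. Replacing $w$ by this
vector gives a valuation $v'$, which ranks sets of at most $s$ positive goods
exactly as $v$ does.

Each bundle of her MMS partition contains a set of at most $s$ positive goods of
value at least $\mu$. Let $P$ be the least valuable of these $n$ sets. Her MMS
under $v'$ is at least $v'(P)$. Any $S$ with $v'(S)\ge v'(P)$ either has at
least $s$ positive goods or satisfies $v(S)\ge v(P)$. In both cases,
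$v(S)\ge\mu$. Now apply Theorem~\ref{thm:main} to the valuations $v'$, with
$c=(qs)^q$.
\end{proof}

Large bundles behave differently, because one bundle may have to collect a tiny
gain from each of many goods.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take a grid with $r=6$ and $H=\lfloor(n-1)/6\rfloor\ge4$. Let $x$ be the
base-$12$ encoding of \eqref{eq:grid}, and fix an integer constant
$T>11\max|x(e_{ab})|$. With brackets denoting indicators, put
\[
 w(e_{ab})=x(e_{ab})+T\bigl(6+3[a=1]+4[b=1]\bigr),\qquad W=(18H+66)T.
\]
Rows weigh $40T$ or $58T$, and columns weigh $39T$ or $63T$. Add $6H$ \emph{row
fillers} of weight $2T$, $6H$ \emph{column fillers} of weight $3T$, one special
good $z$ of weight $6T$, and enough \emph{standard} goods of weight $6T$ to make
$w(M)=nW$.

There are two natural partitions into bundles of weight $W$. In the first, each
row gets one row filler, and $z$ gets all column fillers. In the second, each
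column gets one column filler, and $z$ gets all row fillers. Standard goods
complete these bundles and make up the remaining ones.

Split the agents as in Section~\ref{sec:lower}. A row agent has penalty $2$ for
grid items in column $1$, penalty $4$ for other grid items, and penalty $23$ for
$z$. She has a bonus of $1/(6H)$ for each column filler. Column agents are
defined with rows and columns interchanged. An agent's value is $25w$ plus her
bonus minus her penalty. All values are positive and bounded by a constant, and
the two partitions show that every MMS is at least $\theta=25W-22$.

Suppose that every agent gets more than $\theta-1/4$. A total bonus is at most
$1$, so every bundle has weight at least $W$, and hence exactly $W$. Its penalty
is then at most $23$. In particular, it has at most $11$ grid items, and the
bundle of $z$ has none. Reducing its weight modulo $T$ shows that it satisfies
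\eqref{eq:grid}. Every row and column has penalty at least $12$, so a bundle
contains at most one of them. Considering $w/T$ modulo $3$ and modulo $2$, each
row needs a row filler and each column needs a column filler.

Rows $2,\dots,6$ have penalty $24$ for column agents. Thus
$5y\le\lceil n/2\rceil\le3H+3$, and $y\le3H/4$. Likewise, $H-y\le3H/4$. At least
a quarter of the fillers of each kind therefore lie outside the bundle of $z$,
whose owner gets at most $25W-23+3/4=\theta-1/4$. This is a contradiction.
Dividing all values by the largest one completes the proof.
\end{proof}

\section{Conclusion and Future Work}

Exact MMS allocations exist for any number of items as long as the agents' value
lists fit in a sufficiently small multiple of $\log n$ bits, and they can fail
to exist at a larger multiple. We have not optimized the constants, and the
results say nothing about instances with only a few agents. Good explicit bounds
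for common scales, such as five-point ratings, would be of practical interest.

Two gaps remain. When $q$ is close to $c$, our bounds on $n_{q,c}$ are
$2^{\Omega(c)}$ and $2^{O(c\log c)}$, which accounts for the $\log\log n$ factor
in Corollary~\ref{cor:scale}. A dense set of integer values has many short
additive relations, and our proof uses these only in Lemma~\ref{lem:balanced}.
For real values, we do not know whether the exponent $q^2$ in
Corollary~\ref{cor:real} can be lowered to $q$.

\end{document}
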